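# Degrees of Kripke Incompleteness for Intuitionistic Logics of Bounded Width

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the superintuitionistic logic $\mathsf{BW}_n$ of posets of width at most $n$ has degree of Kripke incompleteness $2^{\aleph_0}$ for every $n\geq 4$. We also show that the logic $\mathsf{BTW}_n$ of top width at most $n$ has degree $2^{\aleph_0}$ for $n\geq3$, and degree $1$ otherwise. This settles Fine's problem on degrees of incompleteness for these two families, with the single exception of $\mathsf{BW}_3$. For $n\geq4$ it strengthens a theorem of G. Bezhanishvili, N. Bezhanishvili and Moraschini from finite frames to arbitrary Kripke frames. The proofs rest on a general frame, built step by step, in which every sufficiently large antichain defines another one. It yields a finitely axiomatizable logic of infinite width whose Kripke frames all have width at most $4$.

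## 1. Introduction

The *degree of incompleteness* of a logic, introduced by Fine [5], is the number of logics having the same Kripke frames as it. For normal modal logics these degrees are completely understood: by Blok's theorem [2], the only values are $1$ and $2^{\aleph_0}$, and one can say which logics take which value.

Much less is known for superintuitionistic logics. Shehtman [11] constructed a Kripke incomplete one, and Litak [10] a continuum of them. Determining degrees in this setting is Problem 10.5 of [3]. G. Bezhanishvili, N. Bezhanishvili and Moraschini [1] studied the *degree of fmp*, which counts the logics with the same *finite* frames and so bounds the degree of incompleteness from above. They proved that $\mathsf{BW}_n$ has degree of fmp $2^{\aleph_0}$ for $n>2$, and left open the computation of this degree for other given logics. For top width, it is known that $\mathsf{BTW}_3$ is not axiomatizable by Jankov formulas [3, Section 9.4], so its degree of fmp exceeds $1$.

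These results give no lower bound on the degree of incompleteness, and for $\mathsf{BW}_n$ there is a specific obstacle. Every logic of finite width is Kripke complete [7, 12]. Hence any other logic with the same frames as $\mathsf{BW}_n$ must have infinite width, although its Kripke frames all have width at most $n$.

We show that such logics exist, and prove the following.

- Every logic of finite width contained in $\mathsf{BW}_4$ has degree of incompleteness $2^{\aleph_0}$. This includes $\mathsf{BW}_n$ for all $n\geq4$.
- The logic $\mathsf{BTW}_n$ has degree of incompleteness $2^{\aleph_0}$ if $n\geq3$, and $1$ if $n\leq2$.

The logics $\mathsf{BW}_1$ and $\mathsf{BW}_2$ have the finite model property and are axiomatizable by Jankov formulas, so they have degree $1$ (see [1]). Our method does not decide the case of $\mathsf{BW}_3$.

Section 2 fixes notation. In Section 3 we build the general frame and study its antichains. Section 4 contains the results on bounded width. In Section 5 we apply them to bounded top width and to modal companions, and Section 6 discusses what remains open.

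## 2. Preliminaries

### 2.1 Frames and degrees

We refer to [3] for background. A *logic* is a superintuitionistic logic, and a *Kripke frame* is a poset. We say that $x$ *sees* $y$ if $x\leq y$. A *general frame* is a poset with a Heyting subalgebra of its upsets. These upsets and their complements are called *admissible*.

**Definition 2.1.** Let $\mathsf{Fr}(L)$ be the class of Kripke frames validating $L$. The *degree of incompleteness* of $L$ is the number of logics $L'$ with $\mathsf{Fr}(L')=\mathsf{Fr}(L)$.

A poset has *width at most $n$* if no point sees an antichain of $n+1$ points. These are the frames of $\mathsf{BW}_n=\mathsf{IPC}+\mathsf{bw}_n$, where
$$\mathsf{bw}_n=\bigvee_{i=0}^n\Big(p_i\to\bigvee_{j\neq i}p_j\Big).$$
A logic has *finite width* if it contains some $\mathsf{bw}_n$.

The logic $\mathsf{BTW}_n$ is the logic of the finite rooted posets with at most $n$ maximal points. We use its axiom in the form
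$$\mathsf{btw}_n=\bigvee_{i=0}^n\neg u_i,\qquad\text{where } u_i=p_i\wedge\bigwedge_{j\neq i}\neg p_j .$$

**Lemma 2.2.** *If $\mathsf{Fr}(M)\subseteq\mathsf{Fr}(L)$, then $\mathsf{Fr}(L\cap M)=\mathsf{Fr}(L)$.*

*Proof.* It suffices to consider rooted frames. If such a frame refutes $\varphi\in L$, it also refutes some $\psi\in M$, which we may take to share no variable with $\varphi$. It then refutes $\varphi\vee\psi\in L\cap M$. The other inclusion is clear. ∎

### 2.2 Terms for downsets

It will be convenient to work with the sets on which formulas fail. For downsets $D,E$ put
$$D-E={\downarrow}(D\setminus E).$$
A *term* is an expression built from variables and $\emptyset$ using $\cap$, $\cup$ and $-$. Under complementation these operations become disjunction, conjunction and implication. So each inclusion between terms corresponds to a formula, which is valid in a general frame exactly when the inclusion holds for all admissible downsets. We identify the inclusion with this formula. Evaluation of terms commutes with restriction to an upset.

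**Definition 2.3.** Let $D_1,\dots,D_m$ be downsets. A point is *pure for $D_i$* if it belongs to $D_i$ and to no other $D_j$. Relative to this tuple, we write
$$D_i^*=D_i-\bigcup_{j\neq i}D_j,\qquad \mathrm{wide}(D_1,\dots,D_m)=\bigcap_{i=1}^m D_i^*.$$

Thus $x\in\mathrm{wide}(D_1,\dots,D_m)$ if and only if $x$ sees a pure point for each $D_i$. Such points form an antichain. If $a_1,\dots,a_m$ is an antichain and $D_i={\downarrow}a_i$, then $D_i^*=D_i$.

### 2.3 Jankov formulas

Each finite rooted poset $F$ has a Jankov formula $\mathcal J(F)$. A poset refutes $\mathcal J(F)$ if and only if one of its upsets maps onto $F$ by a p-morphism [8, 6]. We need a sequence of frames of the kind used in those papers.

For $i\geq1$, let $F_i$ have levels $1,\dots,i+2$, counted from the top. The first $i$ levels have two points each, the next has three, and the last has one. Each level is an antichain, and each point sees all points of the earlier levels.

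**Lemma 2.4.** *$F_i$ refutes $\mathcal J(F_j)$ if and only if $i=j$.*

*Proof.* Let $f$ be a p-morphism from an upset $U$ of $F_i$ onto $F_j$. We show by induction on $k\leq j+1$ that $f$ maps level $k$ of $U$ onto level $k$ of $F_j$. This is clear for $k=1$.

Let $k>1$ and let $x\in U$ have level $k$. Then ${\uparrow}f(x)$ consists of $f(x)$ and all points of level less than $k$. Since level $k-1$ of $F_j$ has two points, $f(x)$ has level $k$. Conversely, a preimage of a point $y$ of level $k$ has level at least $k$. It therefore sees a point of level $k$, whose image must be $y$.

Taking $k=j+1$, level $j+1$ of $F_i$ has three points, so $i=j$. The converse is immediate. ∎

## 3. Reproducing Antichains

In this section we construct the general frame on which all our results depend. Besides its partial order it carries an auxiliary linear order, in which every nonempty admissible set will have a first point.

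### 3.1 Based forests

In a forest, each point has at most one parent and finitely many ancestors. We count a point among its own ancestors. The *block* $B(v)$ is the set of points having $v$ as an ancestor.

**Definition 3.1.** A *based forest* is a forest $T$ equipped with:

1. a linear order $\prec$ in which each block $B(v)$ is convex and has least element $v$;
2. a map $\beta:T\to T\cup\{0\}$, where $0$ is a new $\prec$-least element, such that $\beta(x)\prec x$, and $\beta(u)\preceq\beta(x)$ whenever $u$ is an ancestor of $x$.

We call $\beta(x)$ the *base* of $x$, and put
$$x\leq y\iff y\text{ is an ancestor of }x,\ \text{ or }\ y\preceq\beta(x).$$

Note that $x\leq y$ implies $y\preceq x$. Together with condition (2), this shows that $\leq$ is a partial order. Upsets, downsets and antichains always refer to $\leq$. The words "first", "before" and "after" refer to $\prec$.

**Definition 3.2.** We define finite based forests $T_0\subseteq T_1\subseteq\cdots$. The forest $T_0$ consists of three parentless points $\rho_1\prec\rho_2\prec\rho_3$, each with base $0$.

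Given $T_k$, consider every $u\in T_k$ and every nonempty sequence $s=(t_1\prec\dots\prec t_r)$ in $T_k\cup\{0\}$ such that $\beta(u)\preceq t_1$ and $t_r$ lies in or before $B(u)$. For each such pair add a new point $(u,s)$ with base $t_r$. Its parent is $u$ if $r=1$, and $(u,(t_1,\dots,t_{r-1}))$ otherwise.

Order the children of each point by listing the old ones first, in their old order, and then the new ones in any order. Let $\prec$ be the resulting depth-first order, in which a point precedes its children. This defines $T_{k+1}$. Finally, put $T=\bigcup_kT_k$.

The new order extends the old one, and $(u,s)$ comes after all old points of $B(u)$, hence after its own base. So each $T_k$, and therefore $T$, is a based forest.

**Lemma 3.3.** *Let $v,t_1,\dots,t_r\in T$, where $\beta(v)\preceq t_1\prec\dots\prec t_r$ and $t_r$ lies in or before $B(v)$. Then there are $w_0=v,w_1,\dots,w_r$ such that, for $i\geq1$, $w_i$ is a child of $w_{i-1}$ with base $t_i$.*

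*Proof.* Choose $k$ with $v,t_1,\dots,t_r\in T_k$, and take the points $(v,(t_1,\dots,t_i))$ of $T_{k+1}$. ∎

In particular, any finite subset of $T$ is seen by a child of $\rho_3$, so $T$ is downward directed. Its maximal points are $\rho_1,\rho_2,\rho_3$, and every point sees one of them.

### 3.2 The general frame $\mathfrak T$

We define the admissible sets in stages. As in Ghilardi's step-by-step construction of free Heyting algebras [9], each stage supplies the implications of the preceding one.

For $t\in T\cup\{0\}$, let $\lfloor t\rfloor_k$ be the last element of $T_k\cup\{0\}$ which is $\preceq t$.

**Definition 3.4.** Define $\pi_k:T\to T_{k+1}$ as follows. If $x\in T_k$, put $\pi_k(x)=x$. Otherwise let $u$ be the nearest ancestor of $x$ in $T_k$, and let $u,x_1,\dots,x_m=x$ be the path from $u$ to $x$. Let $s$ list the set
$$\{\lfloor\beta(x_1)\rfloor_k,\dots,\lfloor\beta(x_m)\rfloor_k\}$$
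in increasing order, and let $\pi_k(x)$ be the point $(u,s)$ of $T_{k+1}\setminus T_k$.

This point exists. Indeed, $\beta(u)\in T_k\cup\{0\}$ gives $\beta(u)\preceq\lfloor\beta(x_1)\rfloor_k$, and all entries of $s$ precede $x\in B(u)$.

**Lemma 3.5.** *For all $k$ and all $x\in T$:*

1. *$\pi_k$ is the identity on $T_{k+1}$, and $\pi_k\circ\pi_{k+1}=\pi_k$;*
2. *$\beta(\pi_k(x))=\lfloor\beta(x)\rfloor_k$, and $\pi_k$ maps the ancestors of $x$ onto those of $\pi_k(x)$;*
3. *$\pi_k(x)\preceq x$.*

*Proof.* (1) The bases along the path from $u$ to $(u,s)$, excluding $u$, are the entries of $s$. This gives the first claim. The points $x$ and $\pi_{k+1}(x)$ have the same nearest ancestor in $T_{k+1}$, and the remaining parts of their paths give the same set of values $\lfloor\beta(\cdot)\rfloor_{k+1}$. These values determine the values $\lfloor\beta(\cdot)\rfloor_k$, which gives the second claim.

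(2) This follows from the definition, since bases weakly increase along paths.

(3) We may assume that $x\notin T_{k+1}$. Let $v$ be its nearest ancestor in $T_{k+1}$. By (1) and (2), $\pi_k(x)\in B(v)\cap T_{k+1}$. On the other hand, $x$ lies in the block of a child of $v$ which is not in $T_{k+1}$. Such a block comes after $v$ and after the blocks of all children of $v$ in $T_{k+1}$. Hence $\pi_k(x)\prec x$. ∎

Call a subset of $T$ *admissible* if it has the form $\pi_k^{-1}[C]$ for some $k$ and some $C\subseteq T_{k+1}$.

**Proposition 3.6.** *The admissible sets form a Boolean algebra closed under ${\downarrow}$, and every nonempty admissible set has a first point.*

*Proof.* They form a Boolean algebra by Lemma 3.5(1). By (1) and (3), the first point of a nonempty $C\subseteq T_{k+1}$ is also the first point of $\pi_k^{-1}[C]$.

For closure under ${\downarrow}$ it suffices to consider a fibre $A=\pi_k^{-1}[\{c\}]$. Its first point is $c$. So $x\in{\downarrow}A$ if and only if $c\preceq\beta(x)$ or some ancestor of $x$ lies in $A$. By Lemma 3.5(2), this is equivalent to
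$$c\preceq\beta(\pi_{k+1}(x))\quad\text{or}\quad c\text{ is an ancestor of }\pi_k(x).$$
Both conditions depend only on $\pi_{k+1}(x)$, so ${\downarrow}A$ is admissible. ∎

Hence $(T,\leq)$ with its admissible upsets is a general frame, which we denote by $\mathfrak T$.

### 3.3 From three points to many

**Definition 3.7.** A tuple of nonempty admissible downsets of $\mathfrak T$ is *independent* if the first point of each member is pure for it.

We will use two observations repeatedly.

- **(a)** If each of the admissible downsets $D_1,\dots,D_m$ has a pure point, then $(D_1^*,\dots,D_m^*)$ is independent. Indeed, since $x\leq y$ implies $y\preceq x$, the first point of $D_i^*$ is the first pure point for $D_i$.
- **(b)** If $v\prec w$ are first points of two members of an independent tuple, then all of $B(v)$ comes before $w$. Indeed, $w\nleq v$, so $w$ is outside the convex set $B(v)$.

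**Lemma 3.8.** *There is a $4$-tuple $\kappa$ of terms in $D_1,D_2,D_3$ with the following properties.*

1. *In any poset, the value of each of its terms is contained in $D_3$.*
2. *If $(D_1,D_2,D_3)$ is independent, with respective first points $a\prec b\prec c$, then $\kappa(D_1,D_2,D_3)$ is independent and its first points lie in $B(c)$.*

*Proof.* Put
$$S_1=D_1-D_3,\qquad S_2=D_2-D_3,\qquad S_3=(D_1\cap D_2)-D_3,$$
and $R_i=(D_3\cap S_i)-S_{i+1}$ for $i=1,2$. For $I\subseteq\{1,2\}$ put
$$K_I=\Big(D_3\cap S_3\cap\bigcap_{i\in I}R_i\Big)-\bigcup_{i\in\{1,2\}\setminus I}R_i .$$
Let $\kappa$ consist of the four terms $K_I^*$. Property (1) is clear.

For (2), let $t_i$ denote the first point of $S_i$. Independence gives $t_1=a$ and $t_2=b$. By Lemma 3.3, $b$ has a child with base $b$. This child sees $a$ and $b$, and precedes $c$ by (b), so it lies in $(D_1\cap D_2)\setminus D_3$. Hence $t_3$ exists and $t_3\prec c$. Since $t_3\in D_1\cap D_2$ and $b\notin D_1$, we have $b\prec t_3$. Finally, $c$ does not see $a$. Altogether,
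$$\beta(c)\prec t_1\prec t_2\prec t_3\prec c .$$

We claim that for every $w\in B(c)$,
$$w\in S_i\iff t_i\preceq\beta(w).\tag{$*$}$$
The implication from right to left is clear. Conversely, if $w\in S_i$, then $w$ sees some $g\in S_i\setminus D_3$. Suppose that $g$ is an ancestor of $w$. As $B(c)\subseteq D_3$, it is then an ancestor of $c$, so $c\in S_i\subseteq D_1\cup D_2$, contrary to independence. Therefore $t_i\preceq g\preceq\beta(w)$.

Now fix $I\subseteq\{1,2\}$. By Lemma 3.3 there is a path starting at $c$ whose subsequent points have the bases $t_i$, for $i\in I\cup\{3\}$, in increasing order. Let $w_I$ be its endpoint. The points of $D_3$ seen by $w_I$ are exactly the points of this path, since everything else it sees precedes $c$.

By $(*)$, the point $c$ belongs to no $S_j$, and the point of the path with base $t_i$ belongs to $S_j$ exactly when $j\leq i$. It follows that $w_I\in R_i$ exactly when $i\in I$, and that $w_I$ is the only point of $D_3\cap S_3$ which $w_I$ sees. Hence $w_I\in K_J$ if and only if $J=I$.

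By (a), the tuple $(K_I^*)_I$ is independent. The first point of $K_I^*$ lies between $c$ and $w_I$, and so belongs to $B(c)$. ∎

**Proposition 3.9.** *For each $m\geq4$ there is a finite set $\Theta_m$ of $m$-tuples of terms in $D_1,D_2,D_3$ with the following properties.*

1. *In any poset, the value of each of these terms is contained in $D_3$.*
2. *If $(D_1,D_2,D_3)$ is independent, with respective first points $a\prec b\prec c$, then for some $\theta\in\Theta_m$ the tuple $\theta(D_1,D_2,D_3)$ is independent and has its first points in $B(c)$. Moreover, $\mathrm{wide}(\theta(D_1,D_2,D_3))$ meets $B(c)$.*

*Proof.* Put $\Theta_4=\{\kappa\}$. Let $\Theta_{m+1}$ consist of all tuples
$$(\kappa(E_1,E_2,E_3),E_4,\dots,E_m),$$
where $(E_1,\dots,E_m)$ is a permutation of a member of $\Theta_m$. Property (1) is preserved.

Suppose that $(E_1,\dots,E_m)$ is independent, with first points $e_1\prec\dots\prec e_m$ in $B(c)$. By Lemma 3.8, the four new sets are independent, are contained in $E_3$, and have their first points in $B(e_3)\subseteq B(c)$. For $j>3$, these first points precede $e_j$ by (b), so they are not in $E_j$. Also $e_j\notin E_3$, so $e_j$ is in none of the new sets. Thus the new tuple is independent.

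For the last assertion, let $t$ be the latest of the first points of $\theta(D_1,D_2,D_3)$. By Lemma 3.3, $c$ has a child with base $t$, and this child sees all of them. ∎

**Corollary 3.10.** *$\mathfrak T$ refutes $\mathsf{bw}_n$ for every $n$.*

*Proof.* Each $\{\rho_i\}$ is a fibre of $\pi_0$, so $({\downarrow}\rho_1,{\downarrow}\rho_2,{\downarrow}\rho_3)$ is independent. We may assume $n\geq3$. Proposition 3.9 gives admissible downsets $E_0,\dots,E_n$ and a point $x\in\mathrm{wide}(E_0,\dots,E_n)$. Interpreting $p_i$ as the complement of $\bigcup_{j\neq i}E_j$ refutes $\mathsf{bw}_n$ at $x$. ∎

## 4. Main Results

We now express the behaviour of antichains in $\mathfrak T$ by two formulas, and show that no wide Kripke frame validates both.

**Definition 4.1.** Let $\alpha$ be the following inclusion in five variables:
$$\mathrm{wide}(D_1,\dots,D_5)\subseteq\bigcup_{i,j,k,l\text{ distinct}}\ \bigcup_{\theta\in\Theta_5}\Big(\mathrm{wide}\big(\theta(D_i^*,D_j^*,D_k^*)\big)-D_l^*\Big).$$
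Let $\gamma$ be the following inclusion in four variables:
$$\big((D_1^*\cap D_2^*)-(D_3^*\cup D_4^*)\big)\cap\big((D_3^*\cap D_4^*)-(D_1^*\cup D_2^*)\big)\subseteq\emptyset .$$
Put $\Lambda=\mathsf{IPC}+\alpha+\gamma$.

**Proposition 4.2.** *$\mathfrak T$ validates $\Lambda$.*

*Proof.* Let $D_1,\dots,D_5$ be admissible downsets and let $x\in\mathrm{wide}(D_1,\dots,D_5)$. Then $x$ sees an antichain of five pure points. At most one of them is an ancestor of $x$, so at least four are $\preceq\beta(x)$.

The tuple $(D_1^*,\dots,D_5^*)$ is independent. Let $a\prec b\prec c\prec d$ be the four earliest of its first points, belonging to $D_i^*,D_j^*,D_k^*,D_l^*$ respectively. Then $d\preceq\beta(x)$. By Proposition 3.9 there are $\theta\in\Theta_5$ and
$$y\in B(c)\cap\mathrm{wide}\big(\theta(D_i^*,D_j^*,D_k^*)\big).$$
By (b) we have $y\prec d$. Hence $y\notin D_l^*$ and $x\leq y$. This proves $\alpha$.

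If $\gamma$ fails, there are points
$$y\in(D_1^*\cap D_2^*)\setminus(D_3^*\cup D_4^*),\qquad z\in(D_3^*\cap D_4^*)\setminus(D_1^*\cup D_2^*).$$
By symmetry assume $\beta(y)\preceq\beta(z)$. The point $y$ sees pure points for $D_1$ and $D_2$. These are incomparable, so one of them is $\preceq\beta(y)$. It is then seen by $z$, a contradiction. ∎

The next proof ends by colouring an infinite comb periodically. This device comes from Shehtman's incompleteness proof [11]; see also [10].

**Theorem 4.3.** *The finitely axiomatizable logic $\Lambda$ does not have finite width, but every Kripke frame of $\Lambda$ has width at most $4$.*

*Proof.* The first claim follows from Corollary 3.10 and Proposition 4.2.

For the second, suppose that a poset validates $\alpha$ and that a point $x_0$ sees a five-element antichain $A_0$. Apply $\alpha$ to the principal downsets of the members of $A_0$, and repeat. Using Proposition 3.9(1), we obtain points $x_0\leq x_1\leq\cdots$, five-element antichains $A_k\subseteq{\uparrow}x_k$, and distinct points $c_k,d_k\in A_k$ such that
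$$A_{k+1}\subseteq{\downarrow}c_k\qquad\text{and}\qquad x_{k+1}\nleq d_k .$$

Let $k<l$. Since $d_l\leq c_k$ and $d_k\nleq c_k$, we have $d_k\nleq d_l$. Since $x_{k+1}\leq d_l$ and $x_{k+1}\nleq d_k$, we have $d_l\nleq d_k$. So the points $d_k$ form an infinite antichain. In particular:
$$\text{every finite poset validating }\alpha\text{ has width at most }4.\tag{$\dagger$}$$

Suppose now that the poset also validates $\gamma$, and put $\Delta=\{d_k:k\geq1\}$. For $k\geq1$, the incomparable points $c_k,d_k$ both lie below $c_{k-1}$, so $d_k<c_{k-1}$. As $\Delta$ is an antichain, $c_{k-1}$ sees no member of $\Delta$.

We claim that a point $y\geq x_0$ which sees $d_i$ and $d_j$, with $i<j$, sees all but at most one of the points $d_k$ with $k>j$. Otherwise it misses two of them, say $d_k$ and $d_l$. But $x_{j+1}$ sees $d_k,d_l$ and misses $d_i,d_j$. So $\gamma$ fails at $x_0$ for the principal downsets of $d_i,d_j,d_k,d_l$, which proves the claim.

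Let $M$ be the poset consisting of a least point, a greatest point, and an antichain $m_0,\dots,m_4$ between them. Define $f:{\uparrow}x_0\to M$ by
$$f(y)=\begin{cases}\text{the greatest point}&\text{if }{\uparrow}y\cap\Delta=\emptyset,\\ m_{k\bmod5}&\text{if }{\uparrow}y\cap\Delta=\{d_k\},\\ \text{the least point}&\text{otherwise.}\end{cases}$$
This map is monotone. A point which sees $d_k\in\Delta$ also sees $c_{k-1}$, which is sent to the greatest point. By the claim, a point sent to the least point sees preimages of all the $m_i$, and $x_0$ is such a point. So $f$ is a surjective p-morphism. Hence $M$ validates $\alpha$, contradicting $(\dagger)$. ∎

**Theorem 4.4.** *Every logic $L\subseteq\mathsf{BW}_4$ of finite width has degree of incompleteness $2^{\aleph_0}$. In particular, this holds for $\mathsf{BW}_n$ whenever $n\geq4$.*

*Proof.* Let $\mathfrak X_i$ be obtained by placing $F_i$ above all points of $T$. Its admissible upsets are the upsets whose intersection with $T$ is admissible. By Proposition 3.6 this is a general frame. It is downward directed, and it refutes every $\mathsf{bw}_n$ by the proof of Corollary 3.10.

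First we check that $\mathfrak X_i$ validates $\Lambda$. The left-hand sides of $\alpha$ and $\gamma$ are empty unless each $D_j$ has a pure point. In that case, choosing one pure point for each gives an antichain of size at least $4$, which must lie in $T$. Then no $D_j$ meets $F_i$, since it would otherwise contain all of $T$. So all terms are evaluated as in $\mathfrak T$, and Proposition 4.2 applies.

Next, $\mathfrak X_i$ refutes $\mathcal J(F_j)$ if and only if $i=j$. One direction holds because $F_i$ is an upset of $\mathfrak X_i$. For the other, let $f$ be a p-morphism from an upset $U$ of $\mathfrak X_i$ onto $F_j$. If $U$ omits the root $r$ of $F_i$, then $U\subseteq F_i$. If $r\in U$, then $f(r)$ is comparable with every point of $F_j$, so it is the root, and $f[F_i]=F_j$. In both cases Lemma 2.4 gives $i=j$.

For a nonempty set $I$ of positive integers, put
$$L_I=L\cap\mathsf{Log}\{\mathfrak X_i:i\in I\}.$$
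By Theorem 4.3, every Kripke frame of $\mathsf{Log}\{\mathfrak X_i:i\in I\}$ validates $\mathsf{BW}_4$, and hence $L$. So $\mathsf{Fr}(L_I)=\mathsf{Fr}(L)$ by Lemma 2.2.

Choose $n$ with $\mathsf{bw}_n\in L$, and let $\varphi_j=\mathsf{bw}_n\vee\mathcal J(F_j)$, where the disjuncts share no variable. Then $\varphi_j\in L$. By directedness, $\mathfrak X_i$ refutes $\varphi_j$ exactly when $i=j$. Therefore $\varphi_j\in L_I$ if and only if $j\notin I$, and the logics $L_I$ are pairwise distinct. ∎

## 5. Applications

### 5.1 Logics of bounded top width

The large antichains of $\mathfrak T$ are definable from its three maximal points. This lets us apply Theorem 4.3 to top width, where we obtain a complete answer.

**Theorem 5.1.** *The logic $\mathsf{BTW}_n$ has degree of incompleteness $2^{\aleph_0}$ if $n\geq3$, and degree $1$ if $n\in\{1,2\}$.*

*Proof.* Let $n\geq3$. Form the disjoint union of $T$ with $n-2$ isolated points, and place $F_i$ below all of it. Let $\mathfrak Y_i$ be this poset with the upsets whose intersection with $T$ is admissible. It has exactly $n+1$ maximal points, and every point sees one of them.

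Under any valuation, the truth sets $U_0,\dots,U_n$ of $u_0,\dots,u_n$ are pairwise disjoint upsets. The formula $\neg u_j$ fails exactly on $E_j={\downarrow}U_j$, and $\mathsf{btw}_n$ fails exactly on $N=\bigcap_jE_j$. Suppose that $N\neq\emptyset$ in $\mathfrak Y_i$. Then each $U_j$ contains exactly one maximal point, $E_j$ is the downset of that point, and $N=F_i$.

We claim that $\mathfrak Y_i$ validates the formula expressing
$$N\subseteq\bigcup_{j,k,l,h\text{ distinct}}\ \bigcup_{\theta\in\Theta_5}\Big(\mathrm{wide}\big(\theta(E_j,E_k,E_l)\big)-E_h\Big),\tag{1}$$
as well as the following formula, in which $q$ is a fresh variable:
$$\neg q\vee\big(\neg q\to(\alpha\wedge\gamma)\big).\tag{2}$$

For (1), assume $N\neq\emptyset$. Choose $j,k,l$ corresponding to $\rho_1,\rho_2,\rho_3$, and $h$ corresponding to another maximal point. Proposition 3.9 gives $\theta\in\Theta_5$ and a point of $T$ in $\mathrm{wide}(\theta(E_j,E_k,E_l))$. This point is outside $E_h$ and is seen by every point of $N$.

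If (2) fails, then $q$ holds somewhere, and some point $y$ satisfies $\neg q$ and refutes $\alpha\wedge\gamma$. Then $y$ misses a maximal point, so it lies in $T$ or is one of the added maximal points. But $\alpha\wedge\gamma$ holds at all of these. This proves the claim.

Now suppose that a Kripke frame validates (1) and (2), and refutes $\mathsf{btw}_n$ at $x$. By (1), there are $h$ and $y\geq x$ such that $y$ sees a five-element antichain and no point of $U_h$. Interpret $q$ as $U_h$. Then $x$ refutes $\neg q$ and $y$ satisfies it, so by (2) the frame ${\uparrow}y$ validates $\Lambda$. This contradicts Theorem 4.3. By Lemma 2.2, each logic
$$M_I=\mathsf{BTW}_n\cap\mathsf{Log}\{\mathfrak Y_i:i\in I\}$$
therefore has the same Kripke frames as $\mathsf{BTW}_n$.

To separate these logics, write $\mathcal J(F_j)$ in variables not occurring in $\mathsf{btw}_n$. Obtain $\psi_j$ from it by replacing each variable $r$ with $r\vee\mathsf{btw}_n$, and $\bot$ with $\mathsf{btw}_n$. An induction on formulas shows that, in any model, $\psi_j$ holds outside $N$, and holds at a point of $N$ exactly when $\mathcal J(F_j)$ holds there in the submodel on $N$. Thus $\psi_j\in\mathsf{BTW}_n$, and by Lemma 2.4, $\mathfrak Y_i$ refutes $\psi_j$ exactly when $i=j$. So the logics $M_I$ are pairwise distinct.

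The case $n\leq2$ is a standard argument with maximal points in Esakia spaces [4]. Let $\mathsf{Fr}(L)=\mathsf{Fr}(\mathsf{BTW}_n)$. Then $L\subseteq\mathsf{BTW}_n$, since the latter is Kripke complete. If $\mathsf{btw}_n\notin L$, some Esakia space of $L$ has a point seeing $n+1$ pairwise disjoint clopen upsets $U_0,\dots,U_n$. Enlarge $U_0$ to the complement of ${\downarrow}(U_1\cup\dots\cup U_n)$, so that every point sees some $U_j$.

Choose $r$ maximal in the clopen set $\bigcap_j{\downarrow}U_j$, and for $x\geq r$ put $g(x)=\{j:x\in{\downarrow}U_j\}$. If $x\neq r$, then $g(x)$ has at most two elements, and each of its singleton subsets is a value of $g$ above $x$. So $g$ is a continuous p-morphism onto its image, ordered by reverse inclusion. This image is a finite rooted frame of $L$ with $n+1$ maximal points, a contradiction. Hence $L=\mathsf{BTW}_n$. ∎

**Remark 5.2.** The argument for $n\leq2$ uses only finite frames. So Theorem 5.1 also determines the degree of fmp of every $\mathsf{BTW}_n$, with the same values.

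### 5.2 Modal companions

Let $\tau L$ and $\sigma L$ be the normal extensions of $\mathsf{S4}$ and $\mathsf{Grz}$, respectively, by the Gödel translations of the theorems of $L$. Both assignments are injective. A quasi-order validates $\tau L$ if and only if its poset of clusters validates $L$, and it validates $\sigma L$ if and only if it is a Noetherian poset validating $L$ [3, Section 9.6].

**Corollary 5.3.** *Let $L$ be $\mathsf{BW}_n$ with $n\geq4$, or $\mathsf{BTW}_n$ with $n\geq3$. Then $2^{\aleph_0}$ normal extensions of $\mathsf{S4}$ have the same Kripke frames as $\tau L$, and $2^{\aleph_0}$ normal extensions of $\mathsf{Grz}$ have the same Kripke frames as $\sigma L$.*

*Proof.* Apply $\tau$ and $\sigma$ to the logics constructed in Theorems 4.4 and 5.1. ∎

## 6. Conclusions and Future Work

We have computed the degree of incompleteness of every logic $\mathsf{BTW}_n$, and of $\mathsf{BW}_n$ for all $n\geq4$. Theorem 4.3 also marks a limit of the completeness theorem of Fine and Sobolev: its hypothesis cannot be weakened to a bound on the width of the Kripke frames of the logic, even for finitely axiomatizable logics.

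The degree of $\mathsf{BW}_3$ remains open. Our axiom $\alpha$ needs five incomparable points. Three of them generate the new antichain, a fourth ensures that this antichain is seen, and a fifth may be lost among the ancestors of the point of evaluation. Reducing this number to four seems to require a frame in which the ancestors of a point are replaced by something wider than a chain.

It would also be interesting to know whether every complete Heyting algebra validating $\Lambda$ validates $\mathsf{bw}_4$. Our argument uses principal downsets, and does not apply directly to that setting.
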